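\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sg}{\mathsf g}
\newcommand{\sh}{\mathsf h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{defn}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

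\title{A Cheeger--Gromoll theorem for closed universes\\ obeying the null energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen a rigid singularity theorem of Ling, Rossdeutscher, Simon and Steinbauer and extend it to all dimensions. Let $M$ be a past null complete spacetime of dimension $n+1\ge3$ which obeys the null energy condition and has a closed, $(n-1)$-convex Cauchy surface $V$. We show (Theorem 1) that $\pi_1(V)$ contains some $\Z^k$ with finite index. If $k\ge1$, the universal cover of the whole past of $V$ is a warped product over a closed, simply connected manifold. The other factor is a Lorentzian surface if $k=1$, and half of Minkowski space if $k\ge2$. Nothing is assumed about the topology of $V$ or about future completeness. For $n=3$ (Theorem 2), either $V$ is a spherical space, or it is finitely covered by $\mathbb S^2\times\mathbb S^1$, or its past is flat and static.
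\end{abstract}

\section{Introduction}

Hawking's cosmological singularity theorem needs the strong energy condition, which a positive cosmological constant may violate. The null energy condition (NEC), $\Ric(X,X)\ge0$ for null $X$, is insensitive to that constant. Galloway and Ling \cite{GL1} showed that the NEC still forces a closed $(3+1)$-dimensional universe which expands in all directions to be past incomplete, unless its Cauchy surface is a spherical space, i.e.\ a quotient of $\mathbb S^3$. Ling, Rossdeutscher, Simon and Steinbauer then treated the borderline case.

\begin{theorem}[{\cite[Thm.~1]{LRSS}}]\label{old}~
\begin{enumerate}[label=(\arabic*)]
\item Let $V$ be a closed spacelike Cauchy surface of a $(3+1)$-dimensional spacetime $M$ obeying the NEC.
\item Suppose that the two lowest principal curvatures of $V$, with respect to the future normal, have non-negative sum.
\end{enumerate}
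If $M$ is past null geodesically complete and $V$ is not a spherical space, then some finite cover of $V$ fibers over $\mathbb S^1$ with totally geodesic fibers whose two null expansions vanish.
\end{theorem}

This result does not determine which bundles occur, or what the spacetime looks like away from $V$. Its proof is also tied to dimension three. It starts from a nonseparating surface in a finite cover, which comes from the prime decomposition and from Agol's theorem \cite{Agol}. In higher dimensions there is no such topological input, as every finitely presented group is the fundamental group of a closed $4$-manifold. We will obtain the hypersurface from the spacetime geometry instead, and then determine the metric on the entire past of $V$.

We first fix notation. Manifolds and metrics are smooth, and spacetimes are connected. We write $\ip{\cdot}{\cdot}$ for the metric of $M$, $g$ for the metric induced on $V$, $u$ for the future unit normal, and $\K(X,Y)=\ip{\nabla_Xu}{Y}$. With $n=\dim V$, we call $V$ \emph{$(n-1)$-convex} if the $n-1$ lowest eigenvalues of $\K$ have non-negative sum. Equivalently, $\K$ has non-negative trace on every tangent hyperplane:
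\begin{equation}\label{B}
B:=(\tr\K)\,g-\K\ \ge\ 0 .
\end{equation}
The universal covers of $V$ and $M$ are denoted by $\tilde V\subset\tilde M$.

\begin{theorem}\label{main}~
\begin{enumerate}[label=(\arabic*)]
\item Let $V$ be a closed spacelike Cauchy surface of an $(n+1)$-dimensional spacetime $M$ obeying the NEC, where $n\ge2$.
\item Suppose that $V$ is $(n-1)$-convex.
\end{enumerate}
Then at least one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $M$ is past null geodesically incomplete.
\item $\pi_1(V)$ is finite.
\item $\pi_1(V)$ contains $\Z$ with finite index, and $J^-(\tilde V)$ is isometric to $F\times\R\times(-\infty,0]$ with the metric
\[
\gamma_F+f^2\big(2\,ds\,dr+E(s,r)\,ds^2\big),\qquad \tilde V=\{r=0\}.
\]
Here $E$ is periodic in $s$, with $E=1$ and $\partial_rE\ge0$ at $r=0$.
\item $\pi_1(V)$ contains $\Z^k$ with finite index, where $2\le k\le n$. Moreover $\K\equiv0$, and $J^-(\tilde V)$ is isometric to $F\times\R^k\times(-\infty,0]$ with the static metric
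\[
\gamma_F+f^2\big(|dy|^2-dt^2\big),\qquad \tilde V=\{t=0\}.
\]
\end{enumerate}
In (iii) and (iv), $(F,\gamma_F)$ is a closed, simply connected Riemannian manifold, possibly a point, and $f$ is a positive function on $F$. In both cases a finite cover of $V$ fibers over $\mathbb S^1$ with totally geodesic fibers whose two null expansions vanish.
\end{theorem}

In the setting of Theorem \ref{old} this gives a short list.

\begin{theorem}\label{three}
Under assumptions (1) and (2) of Theorem \ref{old}, at least one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $M$ is past null geodesically incomplete.
\item $V$ is a spherical space.
\item $V$ is finitely covered by $\mathbb S^2\times\mathbb S^1$, and Theorem \ref{main}(iii) holds with $F\cong\mathbb S^2$.
\item $(V,g)$ is flat, and $J^-(V)$ is isometric to $\big((-\infty,0]\times V,\,-dt^2+g\big)$.
\end{enumerate}
\end{theorem}

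\begin{remark}
Hence the fibers in Theorem \ref{old} never have negative Euler number. In particular, a $3$-manifold admitting a hyperbolic structure cannot appear there with any metric; compare the question at the end of \cite{LRSS}.
\end{remark}

\begin{remark}
In cases (iii) and (iv) of Theorem \ref{main}, $\K$ has rank at most one. So under (1) and (2), infinite $\pi_1(V)$ and a single point with $\operatorname{rank}\K\ge2$ already imply past null incompleteness. If $\pi_1(V)$ is not virtually cyclic, a single point with $\K\ne0$ suffices. If it is not virtually abelian, no further condition is needed.
\end{remark}

The main step is the following statement, which takes over the role of Agol's theorem.

\begin{proposition}\label{betti}
Under the assumptions of Theorem \ref{main}, let $M$ be past null geodesically complete and let $\pi_1(V)$ be infinite. Then a subgroup of finite index in $\pi_1(V)$ maps onto $\Z$.
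\end{proposition}

Section \ref{pre} contains the geometric lemmas, Section \ref{proofs} derives the results above from them, and Section \ref{ex} gives examples.

The strategy is as follows. Light cones issuing from the distant past cut $\tilde V$ in hypersurfaces of mean curvature at most $\ep$. Their envelopes define a unit vector field $Y$ with $\dv Y\le\ep$. This one-sided bound makes $\pi_1(V)$ amenable, and amenability shows in turn that $|\dv Y|$ is small on suitable large balls. In the limit we obtain a foliation of $\tilde V$ by calibrated hypersurfaces, which need not be compact. Raychaudhuri's equation makes them totally geodesic. We then compare the foliation with its translates under $\pi_1(V)$. If they all share a leaf, the group acts on an ordered set. If they do not, a linear Hessian equation on $\tilde V$ has many solutions, and the group acts on a finite-dimensional space with infinite image. Either way amenability yields Proposition \ref{betti}. On an infinite cyclic cover the leaves are compact, and there the NEC gives the warped product.

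Apart from \cite{LRSS}, the closest earlier results are those of Galloway and Ling \cite{GL2,GL3}. Assuming future completeness as well, they find two transverse foliations by totally geodesic null hypersurfaces, starting from a closed nonseparating hypersurface. In dimension $2+1$, Galloway, Ling and Ohanyan \cite{GLO} deduce flatness from such a foliation, null completeness and the dominant energy condition. Like them, we use the Kundt form of the metric (Lemma \ref{cyclic}). For Lorentzian products, Theorem \ref{main} corresponds to the structure theorem of Cheeger and Gromoll \cite{CG}. For static spacetimes the NEC amounts to the $CD(0,1)$ condition \cite{BF}, for which the structure theorem is due to Wylie \cite{Wylie}. The recent resolution of Bartnik's splitting conjecture \cite{MO} requires the strong energy condition and timelike completeness, so it does not apply here.

\section{Preliminaries}\label{pre}

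Throughout this section, (1) and (2) of Theorem \ref{main} hold and $M$ is past null geodesically complete. These assumptions pass to finite covers. We fix a Cauchy temporal function $\mathfrak t$ with $V=\{\mathfrak t=0\}$ \cite{BS}. We let $\bar V\to V$ be a connected regular covering with \emph{infinite} deck group $G$, and $\bar M\to M$ the corresponding spacetime covering.

Our curvature convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=\ip{R(X,Y)Z}{W}$. Derivatives of objects defined only on $\bar V$ are intrinsic. For a unit vector $v\in T_x\bar V$ we put
\[
q_v(\lambda)=\exp_x\big(-\lambda(u+v)\big),\qquad \lambda\ge0,
\]
and denote by $\ell=-q_v'$ the parallel extension of $u+v$. A null vector $L$ with $\Ric(L,L)=0$ minimizes $\Ric$ among all null vectors, so
\begin{equation}\label{min}
\Ric(L,X)=0\ \text{ for } X\perp L,\qquad (\nabla_Y\Ric)(L,L)=0\ \text{ for all } Y.
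\end{equation}

\begin{defn}
A unit vector $v\in T_x\bar V$ is \emph{neutral} if $\K(X,\cdot)=0$ for all $X\in T_x\bar V$ orthogonal to $v$, and $R(X,\ell)\ell=0$ along $q_v$ for all $X\perp\ell$.
\end{defn}

\begin{lemma}\label{local}
Let $\Si\subset\bar V$ be a minimal hypersurface, not necessarily compact, with unit normal $\nu$. Suppose that $\Si$ has no focal points along the geodesics $q_\nu$. Then $\Si$ is totally geodesic in $\bar V$, and $\nu$ is neutral.
\end{lemma}

\begin{proof}
The geodesics form an immersed null hypersurface $\mathcal H$. Let $\chi$ be its null second fundamental form with respect to $-\ell$, and $\theta=\tr\chi$. On $\Si$ we have $\chi=-\K|_\Si-A$, where $A(X,Y)=\ip{\nabla_X\nu}{Y}$. Thus $\theta=-B(\nu,\nu)\le0$ initially. Since $\theta$ stays finite for all $\lambda\ge0$, Raychaudhuri's equation
\[
\theta'=-|\chi|^2-\Ric(\ell,\ell)\le-\theta^2/(n-1)
\]
gives $\chi=0$ and $\Ric(\ell,\ell)=0$ on $\mathcal H$.

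In particular $\K|_\Si=-A$ and $B(\nu,\nu)=0$. As $B\ge0$ everywhere, it follows that $B(\nu,\cdot)=0$ and $(\nabla_\nu B)(\nu,\nu)=0$ along $\Si$. The Codazzi equation of $\bar V$ and $\tr A=0$ now give
\[
\Ric(u,\nu)=-(\dv B)(\nu)=\ip{B|_\Si}{A}=|A|^2 .
\]
Hence $0\le\Ric(u-\nu,u-\nu)=\Ric(\ell,\ell)-4\Ric(u,\nu)=-4|A|^2$. So $A=0$ and $\K|_\Si=0$. Together with $B(\nu,\cdot)=0$, this is the first condition of neutrality.

Since $\chi=0$, the vector $R(X,Y)\ell$ is proportional to $\ell$ for $X,Y$ tangent to $\mathcal H$. Taking the trace in a null frame gives $R(X,\ell)\ell=-\Ric(X,\ell)\,\ell$, which vanishes by \eqref{min}.
\end{proof}

The next lemma uses light cones as support hypersurfaces, as in Galloway's null splitting theorem \cite{Gal}.

\begin{lemma}\label{arrival}
For every $\ep>0$ there is a locally bounded function $\vp\colon\bar V\to[0,\infty)$ with compact sublevel sets which has the following properties on $U=\{\vp>0\}$.
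\begin{enumerate}[label=(\alph*)]
\item At each $x\in U$ there is a unit vector $v$ such that $\vp\le\vp(x)$ on $J^+(q_v(\lambda))\cap\bar V$ for $0\le\lambda\le(n-1)/\ep$.
\item $\vp$ is locally Lipschitz, $\nabla\vp\ne0$ almost everywhere, and $Y=\nabla\vp/|\nabla\vp|$ satisfies $\dv Y\le\ep$ in the sense of distributions.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda_0=(n-1)/\ep$. By completeness and the compactness of $V$, there is a $T>0$ with $\mathfrak t(q_v(\lambda_0))>-T$ for all $v$. Let $W=\{\mathfrak t=-T\}\subset\bar M$, and let $p(v)$ be the point where $q_v$ meets $W$. Null geodesics identify the unit sphere bundles of $\bar V$ and $W$, so $p$ is a $G$-equivariant submersion. Let $\rho$ be the distance in $W$ from a point $o$, and set
\[
\vp(x)=\min\{\rho(z): z\in J^-(x)\cap W\}.
\]
The sets $\{\vp\le s\}=J^+(\{\rho\le s\})\cap\bar V$ are compact. For $x\in U$, a minimizing point $z$ does not lie in $I^-(x)$, because $o$ is the only local minimum of $\rho$. Hence
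\begin{equation}\label{minv}
\vp(x)=\min\{\rho(p(v)): v\in T_x\bar V,\ |v|=1\}\qquad(x\in U),
\end{equation}
and for a minimizing $v$ the segment of $q_v$ from $x$ to $W$ is achronal. Such a $v$ satisfies (a).

The function $\rho$ is locally semiconcave away from $o$. By \eqref{minv}, $\vp$ is locally semiconcave on $U$, hence locally Lipschitz and twice differentiable almost everywhere \cite{CS}. Let $x$ be such a point and $v$ a minimizer. Choose a smooth upper support function $\beta$ for $\rho$ at $p(v)$, with $|d\beta|=1$ there. Near $v$ in the sphere bundle, $\beta\circ p$ lies above the pullback of $\vp$, with equality at $v$. Their differentials at $v$ therefore agree. Since $p$ is an equivariant submersion, $|\nabla\vp(x)|\ge c$ for some $c>0$ independent of $x$.

By achronality, $q_v(\lambda_0)$ is not conjugate to $x$. The generators of its future light cone close to $q_v$ thus cut $\bar V$ in a smooth hypersurface $\mathcal S$ through $x$, with outward normal $v$. The future expansion of the cone at $x$ is $B(v,v)+H_{\mathcal S}$, where $H_{\mathcal S}$ is the outward mean curvature. By Raychaudhuri's equation it is at most $(n-1)/\lambda_0$, so $H_{\mathcal S}\le\ep$. By (a), $\vp\le\vp(x)$ on $\mathcal S$ and on its inner side. Hence $Y(x)=v$ and
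\begin{equation}\label{ae}
|\nabla\vp|^{-1}\tr_{v^\perp}\Hess\vp\ \le\ H_{\mathcal S}\ \le\ \ep\qquad\text{at }x.
\end{equation}

To pass to distributions, choose a smooth convex function $\Theta(Z)$ of a tangent vector $Z$, depending only on $|Z|$, with $d\Theta(Z)=Z/|Z|$ for $|Z|\ge c$. Then $Y=d\Theta(\nabla\vp)$. The mollifications $\vp_\delta$ of $\vp$ in a chart have locally bounded gradients and Hessians locally bounded above, uniformly in $\delta$. Both converge almost everywhere. So the functions $\dv d\Theta(\nabla\vp_\delta)=\tr(d^2\Theta\cdot\Hess\vp_\delta)$ are locally uniformly bounded above, and converge almost everywhere to the left side of \eqref{ae}. Fatou's lemma gives (b).
\end{proof}

The link between isoperimetry and amenability used next goes back to Brooks \cite{Brooks}.

\begin{lemma}\label{amen}
The group $G$ is amenable. Moreover, for each compact $D\subset\bar V$ there is a constant $C_D$ such that, for all $\ep\le1$, the function in Lemma \ref{arrival} can be chosen with $D\subset U$ and with total variation $|\dv Y|(D)\le C_D\,\ep$.
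\end{lemma}

\begin{proof}
Take $\vp$ from Lemma \ref{arrival}. Let $\eta$ be a cutoff function which vanishes near $\{\vp=0\}$ and equals $1$ outside a compact set. Put $\psi=\eta\min\{1,(s+1-\vp)_+\}$ with $s$ large. Outside $\supp\nabla\eta$ we have $\nabla\psi=-|\nabla\psi|Y$. Testing $\dv Y\le\ep$ with $\psi$ therefore gives
\[
\int|\nabla\psi|\le\ep\int\psi+2\int|\nabla\eta|\le2\ep\int\psi ,
\]
where the last step holds for large $s$ because $\bar V$ has infinite volume.

Fix a smooth, compactly supported $\zeta\ge0$ whose translates $\zeta_\sg=\zeta\circ\sg^{-1}$, $\sg\in G$, sum to $1$. Let $\psi_\sg=\int\psi\zeta_\sg$. The Poincar\'e inequality gives, for each $\sh\in G$,
\[
\sum_\sg|\psi_{\sg\sh}-\psi_\sg|\le C_\sh\int|\nabla\psi|\le2C_\sh\,\ep\sum_\sg\psi_\sg ,
\]
with $C_\sh$ independent of $\ep$. This is Reiter's criterion for amenability.

Enlarge $D$ to contain a neighborhood of $\supp\zeta$, and choose a finite set $\mathcal A\ni1$ in $G$ with $\sum_{\sh\in\mathcal A}\zeta_\sh=1$ on $D$. F\o lner's criterion provides a nonempty finite set $\mathcal F\subset G$ with $|\mathcal F\mathcal A\setminus\mathcal F|\le\ep|\mathcal F|$. The function $\Phi=\sum_{\sg\in\mathcal F\mathcal A}\zeta_\sg$ equals $1$ on $\sg D$ for all $\sg\in\mathcal F$. So $\nabla\Phi$ vanishes outside the supports of the $\zeta_\sg$ with $\sg\in\mathcal F\mathcal A\setminus\mathcal F$, and
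\[
\int\Phi\le2|\mathcal F|\vol V,\qquad \int|\nabla\Phi|\le C\ep|\mathcal F| .
\]
As $G$ is infinite, a left translation of $\mathcal F$ achieves $\supp\Phi\subset U$. On $U$, the distribution $\mu=\ep-\dv Y$ is a non-negative measure. The translates of $D$ overlap with multiplicity at most some $m_D$, so
\[
\sum_{\sg\in\mathcal F}\mu(\sg D)\le m_D\int\Phi\,d\mu\le m_D\int\big(\ep\Phi+|\nabla\Phi|\big)\le C'm_D\,\ep|\mathcal F| .
\]
Hence $|\dv Y|(\sg D)\le(\vol D+C'm_D)\ep$ for some $\sg\in\mathcal F$. Replace $\vp$ by $\vp\circ\sg$.
\end{proof}

We need two standard facts about a locally perimeter-minimizing set $\Omega\subset\bar V$, valid in all dimensions \cite[\S\S36--37]{Simon}. Here $\partial\Omega$ means the support of the perimeter measure. First, there are \emph{density bounds}: $\Omega$ and its complement each fill a definite fraction of every small ball centered on $\partial\Omega$. Second, suppose that $\Omega$ contains, up to a null set, a smooth domain whose boundary passes through $y\in\partial\Omega$. Then a tangent cone of $\partial\Omega$ at $y$ lies in a half-space and is therefore a hyperplane, so $\partial\Omega$ is smooth near $y$.

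\begin{defn}
A \emph{neutral field} on $\bar V$ is a Lipschitz field $\nu$ of neutral unit vectors, normal to a foliation by properly embedded, totally geodesic hypersurfaces, such that each integral curve of $\nu$ meets each leaf at most once.
\end{defn}

\begin{lemma}\label{fol}
$\bar V$ carries a neutral field.
\end{lemma}

\begin{proof}
\textbf{1.) A chain of minimizing sets.} Exhaust $\bar V$ by closed balls $D_j$. Lemma \ref{amen} gives $\vp_j$ and $Y_j$ with $\ep_j\to0$, with $\vp_j>0$ on $D_j$, and with $|\dv Y_j|(D_j)\to0$. A subsequence of $Y_j$ converges weakly-$*$ to a field $Y$ with $|Y|\le1$ and $\dv Y=0$.

Fix a probability measure $\omega$ on $\bar V$ with positive continuous density. The positive level sets of $\vp_j$ are null sets, and $\omega(\{\vp_j=0\})\to0$. So for $m\in(0,1)$ and large $j$ there is a sublevel set $\Omega^j_m=\{\vp_j\le s\}$ of $\omega$-measure $m$. Its indicator function is a decreasing limit of non-increasing Lipschitz functions $\psi$ of $\vp_j$ with values in $[0,1]$, and these satisfy $|\nabla\psi|=-\ip{\nabla\psi}{Y_j}$. Let $0\le\eta\le1$ be smooth and supported in $D_j$. Integration by parts and lower semicontinuity give
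\begin{equation}\label{per}
\int\eta\,|D1_{\Omega^j_m}|\le\int_{\Omega^j_m}\ip{\nabla\eta}{Y_j}+|\dv Y_j|(D_j).
\end{equation}
In particular the perimeters are locally bounded. Along a subsequence, $\Omega^j_m\to\Omega_m$ in $L^1(\omega)$ for all rational $m$. The same then holds for all $m$, since $\omega(\Omega^j_m\triangle\Omega^j_{m'})=|m-m'|$. The sets $\Omega_m$ increase with $m$, and $\omega(\Omega_m)=m$. Put $\Omega_0=\emptyset$ and $\Omega_1=\bar V$.

Let $\Omega'$ differ from $\Omega_m$ only within a compact set, and take $\eta=1$ near that set. By \eqref{per} and $\dv Y=0$,
\[
\int\eta\,|D1_{\Omega_m}|\le\int_{\Omega_m}\ip{\nabla\eta}{Y}=\int_{\Omega'}\dv(\eta Y)\le\int\eta\,|D1_{\Omega'}| .
\]
Thus every $\Omega_m$ is locally perimeter-minimizing.

\textbf{2.) The boundaries.} Let $y\in\partial\Omega_m$. Choose $y_j\in\Omega^j_m$ converging to $y$, and unit vectors $v_j$ at $y_j$ as in Lemma \ref{arrival}(a). We may assume $v_j\to v$. For fixed $\lambda>0$, each point of the open set
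\[
O_v(\lambda)=I^+(q_v(\lambda))\cap\bar V
\]
lies in $\Omega^j_m$ for large $j$. So $O_v(\lambda)\subset\Omega_m$ up to a null set, and $O_v(\lambda)$ does not meet $\partial\Omega_m$.

For small $\lambda$, $O_v(\lambda)$ contains a smooth domain with outward normal $v$ at $y$. Hence $\partial\Omega_m$ is a smooth minimal hypersurface near $y$, with outward normal $v$. If it had a focal point along $q_v$, points of $q_v$ beyond it would lie in $I^-(\partial\Omega_m)$ \cite[Prop.~10.48]{ON}, which we have just excluded. By Lemma \ref{local}, $\partial\Omega_m$ is totally geodesic with neutral outward normal.

\textbf{3.) The foliation.} For every ball $D$, the function $m\mapsto\omega(\Omega_m\cap D)$ runs continuously from $0$ to $\omega(D)$. So the union of the $\partial\Omega_m$ is dense. If $x_j\in\partial\Omega_{m_j}$, $x_j\to x$ and $m_j\to m$, the density bounds give $x\in\partial\Omega_m$. So the union is all of $\bar V$.

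Since the sets are nested, all boundaries through a point $x$ have the same outward normal $\nu(x)$. Being totally geodesic, they have the same component through $x$. These components are the leaves. An integral curve of $\nu$ can cross $\partial\Omega_m$ only outwards, hence at most once.

If $\nu(x_j)\to v$ for a sequence as above, the inclusions $O_{\nu(x_j)}(\lambda)\subset\Omega_{m_j}$ give $O_v(\lambda)\subset\Omega_m$, so $v=\nu(x)$. Thus $\nu$ is continuous. The Lipschitz bound is a known feature of geodesic foliations of codimension one, cf.\ \cite{Zeghib}. Take normal coordinates in which the leaf through $x$ is a coordinate hyperplane. A different leaf through a nearby point contains a graph over a disc of fixed radius. This graph depends smoothly on its height $z$ and slope $z'$ at the center, and is trivial for $z=0$, $z'=0$. So it is given by $\xi\mapsto z+z'\cdot\xi+O\big(|\xi|^2(|z|+|z'|)\big)$. As it has no zero, $|z'|\le C|z|$. The constants are uniform because $V$ is compact.
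\end{proof}

For smooth foliations, the product structure below is due to Blumenthal and Hebda \cite{BH}. We need it in the Lipschitz case. Along an integral curve of $\nu$, write $a=\nabla_\nu\nu$. A field $X\perp\nu$ along this curve is \emph{Fermi parallel} if $\nabla_\nu X=-\ip{X}{a}\nu$.

\begin{lemma}\label{prod}
Let $\nu$ be a neutral field, $c\colon\R\to\bar V$ an integral curve, and $\Si_s$ the leaf through $c(s)$. Let $\gamma$ be the metric of $\Si=\Si_0$. Then every integral curve meets every leaf. Sliding along these curves defines isometries $h_s\colon\Si\to\Si_s$, whose differentials are given by Fermi transport. The map $(s,x)\mapsto h_s(x)$ is a locally bi-Lipschitz homeomorphism $\R\times\Si\to\bar V$, all of whose $x$-derivatives are locally Lipschitz, and
\[
g=N(s,x)^2ds^2+\gamma,\qquad |\log N(s,x)|\le C\dist_\Si(x,c(0)).
\]
Moreover $\dist(c(s),\Si)\to\infty$ as $|s|\to\infty$.
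\end{lemma}

\begin{proof}
For $X\in T_{c(0)}\Si$ let $X_s$ be its Fermi transport along $c$, and set $\Xi(s,\tau)=\exp_{c(s)}(\tau X_s)\in\Si_s$, using the exponential map of $\bar V$. This is locally Lipschitz in $s$ and smooth in $\tau$ and $X$. For almost every $s$, $\partial_s\Xi$ is a Jacobi field whose initial value $\nu$ and initial derivative are normal to the totally geodesic leaf $\Si_s$. Hence $\partial_s\Xi=N\nu$, with $N=1$ at $\tau=0$. Differentiating $\ip{\partial_\tau\Xi}{\nu}=0$ in $s$ gives $|\partial_\tau N|\le C|X||N|$, where $C$ is the Lipschitz constant of $\nu$. Thus $N>0$ and $|\log N|\le C|X|$ at $\tau=1$.

It follows that $s\mapsto\Xi(s,1)$ runs through an entire integral curve. So $\bigcup_s\Si_s$ is a union of leaves and also a union of integral curves, and the same holds for its complement. Both sets are then open, so the complement is empty. The formula $h_s(\exp_{c(0)}X)=\exp_{c(s)}X_s$ gives the asserted regularity and identifies $dh_s$ at $c(0)$ with Fermi transport. Since any integral curve can serve as $c$, the maps $h_s$ are isometries.

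Finally, a path of length $d$ starting at $c(s)$ projects into the ball of radius $d$ about $c(0)$ in $\Si$. It therefore changes $s$ by at most $de^{Cd}$. This proves the last assertion.
\end{proof}

Define a smooth, $G$-invariant symmetric tensor on $\bar V$ by $S(X,Y)=-R(X,u,u,Y)$. We also regard it as an endomorphism. Let
\[
\mathcal W=\{w\in C^\infty(\bar V):\ \Hess w=-wS\}.
\]
A solution is determined by $w$ and $\nabla w$ at one point, so $\dim\mathcal W\le n+1$. Such solution spaces, and the Killing fields they produce, were studied by He, Petersen and Wylie \cite{HPW}.

\begin{lemma}\label{hess}
Let $\nu$ be a neutral field. Suppose that for each $x\in\bar V$ there is a neutral field $\nu'$ with $\nu'(x)\ne\pm\nu(x)$. Then for every leaf $\Si$ of $\nu$ there is a $w\in\mathcal W$ with $w=0$ and $\nabla w=\nu$ on $\Si$.
\end{lemma}

\begin{proof}
\textbf{1.) Curvature along $\bar V$.} At each point the kernel of $\K$ contains two distinct hyperplanes, so $\K\equiv0$. Thus $u$ is parallel along $\bar V$, the components of $R$ with exactly one entry $u$ vanish there, and the tangential components are those of $g$. Capital letters now denote vectors tangent to $\bar V$.

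We work on an open set where $\nu_1=\nu$ and $\nu_2=\nu'$ span a plane $\mathcal P$. For $X\perp\nu_i$, the equation $R(X,u+\nu_i)(u+\nu_i)=0$ splits into $S(X,\nu_i)=0$ and $R(X,\nu_i)\nu_i=SX$. As the leaves are totally geodesic, also $R(X,Y)\nu_i=0$ for $X,Y\perp\nu_i$. By linearity,
\begin{equation}\label{R}
R(X,Y)Z=\ip{Y}{Z}SX-\ip{X}{Z}SY\qquad\text{for all $X,Y$ and all }Z\in\mathcal P.
\end{equation}
The plane $\mathcal P$ is $S$-invariant. By \eqref{R}, $S(X,X)$ equals the sectional curvature $\sigma$ of $\mathcal P$ for every unit $X\in\mathcal P$. So $S\nu_i=\sigma\nu_i$, where $\sigma=S(\nu,\nu)$ is a Lipschitz function on $\bar V$.

Almost everywhere both fields are differentiable, with $\nabla_X\nu_i=\ip{X}{\nu_i}a_i$. Fix such a point and put $b_i=(\sigma-S)a_i\in\mathcal P^\perp$. Differentiation gives
\begin{align}
(\nabla_XS)\nu_i&=(X\sigma)\nu_i+\ip{X}{\nu_i}b_i,\label{dS}\\
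(\nabla_WR)(X,Y)\nu_i&=\ip{Y}{\nu_i}(\nabla_WS)X-\ip{X}{\nu_i}(\nabla_WS)Y\notag\\
&\quad-\ip{W}{\nu_i}\big(R(X,Y)a_i-\ip{Y}{a_i}SX+\ip{X}{a_i}SY\big).\label{dR}
\end{align}
Write $C(X,Y)=(\nabla_XS)Y-(\nabla_YS)X$. The second Bianchi identity of $\bar M$ yields
\begin{equation}\label{bianchi}
(\nabla_uR)(X,Y,Z,W)=0,\qquad(\nabla_uR)(X,Y,u,Z)=\ip{C(X,Y)}{Z}.
\end{equation}

\textbf{2.) Two identities.} We claim that
\begin{equation}\label{key}
\nabla\sigma=2b_1,\qquad(\nabla_\nu S)(X,Y)=0\quad\text{for }X,Y\perp\nu .
\end{equation}
Summing \eqref{dR} cyclically over $(\nu_i,X,Y)$ gives
\[
C(X,Y)=R(X,Y)a_i-\ip{Y}{a_i}SX+\ip{X}{a_i}SY\qquad(X,Y\perp\nu_i).
\]
Take $X=e_i$, a unit vector in $\mathcal P$ orthogonal to $\nu_i$. Take $Y\in\mathcal P^\perp$ and pair with $Y'\in\mathcal P^\perp$. By \eqref{R}, $R(e_i,Y,a_i,Y')=R(a_i,Y',e_i,Y)=-\ip{a_i}{e_i}S(Y,Y')$, so the right side vanishes. By \eqref{dS}, the left side is $(\nabla_{e_i}S)(Y,Y')$. Since $e_1,e_2$ span $\mathcal P$,
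\begin{equation}\label{perp}
(\nabla_ZS)(Y,Y')=0\qquad(Z\in\mathcal P,\ \ Y,Y'\in\mathcal P^\perp).
\end{equation}

Next, $\Ric(u,\nu_i)=0$, so $\Ric$ vanishes on both null vectors $u\pm\nu_i$. From \eqref{min} we get $(\nabla_u\Ric)(\nu_i,u)=0$. By \eqref{bianchi} and \eqref{dS} this says $\tr_{\nu_i^\perp}\nabla_{\nu_i}S=0$. By \eqref{perp} and \eqref{dS} that trace is $\nu_i\sigma$. Hence $\nabla\sigma\in\mathcal P^\perp$.

Finally, neutrality gives $(\nabla_\ell R)(X,\ell,\ell,Y)=0$ for $\ell=u+\nu_i$, for $X\perp\nu_i$ and for all $Y$. With $T(X,Y)=-(\nabla_uR)(X,u,u,Y)$ and \eqref{bianchi}, this expands to
\[
T(X,Y)=\ip{C(Y,\nu_i)}{X}+\ip{C(X,\nu_i)}{Y}-(\nabla_{\nu_i}S)(X,Y)+(\nabla_{\nu_i}R)(X,\nu_i,\nu_i,Y).
\]
Equation \eqref{R} implies $R(X,\nu_i)a_i=-S(a_i,X)\nu_i$. So by \eqref{dR}, the last two terms sum to $-\ip{b_i}{X}\ip{\nu_i}{Y}$. Evaluating the first two by \eqref{dS}, we find
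\begin{equation}\label{T}
T(X,Y)=(X\sigma)\ip{\nu_i}{Y}-2(\nabla_{\nu_i}S)(X,Y)\qquad(X\perp\nu_i).
\end{equation}
Let $X\in\mathcal P^\perp$, $Y=\nu_2$ and $\delta=\ip{\nu_1}{\nu_2}\ne1$. The cases $i=1$ and $i=2$ of \eqref{T} give
\[
\delta\,\ip{\nabla\sigma-2b_2}{X}=T(X,\nu_2)=\ip{\nabla\sigma-2b_2}{X}.
\]
Thus $\nabla\sigma=2b_2$, and by symmetry $\nabla\sigma=2b_1$. Now \eqref{dS} gives $(\nabla_{\nu_1}S)(\nu_2-\delta\nu_1)=\delta(b_2-b_1)=0$. Together with \eqref{perp}, this proves \eqref{key}.

\textbf{3.) Integration.} The identities \eqref{key} involve only $\nu$ and hold almost everywhere on $\bar V$. We drop the index $1$ and use the coordinates of Lemma \ref{prod}. Since $\nu\sigma=0$, the function $\sigma$ depends only on $x\in\Si$, and smoothly so. Hence $\nabla\sigma=2b$ is Fermi parallel.

On the bundle $\R\oplus T\bar V$ consider the smooth connection
\[
\mathcal D_X(w,Z)=\big(Xw-\ip{X}{Z},\ \nabla_XZ+wSX\big).
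\]
Its parallel sections are the pairs $(w,\nabla w)$ with $w\in\mathcal W$. Its curvature is
\[
\mathcal R(X,Y)(w,Z)=\big(0,\ R(X,Y)Z-\ip{Y}{Z}SX+\ip{X}{Z}SY+wC(X,Y)\big).
\]
For $X\perp\nu$, \eqref{dS} and \eqref{key} give $C(\nu,X)=-\frac12(X\sigma)\nu$. Write $Z=Z^\top+z\nu$ with $Z^\top\perp\nu$. Using \eqref{R} we obtain
\[
\mathcal R(\nu,X)(w,Z)=\big(0,\ip{J}{X}\nu\big),\qquad J=(S-\sigma)Z^\top-\tfrac12w\nabla\sigma .
\]

Let $\Psi=(w,Z)$ be the section obtained from $(0,\nu)|_\Si$ by $\mathcal D$-parallel transport along the integral curves of $\nu$. Then $\nu w=z$, and the Fermi derivative of $Z^\top$ is $-za$. By \eqref{key}, along almost every curve the Fermi derivative of $J$ is $-z(S-\sigma)a-\frac12z\nabla\sigma=0$. As $J=0$ on $\Si$, we get $J\equiv0$.

The transport equation is a linear ODE in $s$ whose coefficients and their $x$-derivatives are locally bounded. So $\Psi$ and its $x$-derivatives are locally Lipschitz. For a coordinate field $X$ on $\Si$ we have $\mathcal D_s\mathcal D_X\Psi=\mathcal R(\partial_s,X)\Psi=0$ almost everywhere. Also $\mathcal D_X\Psi=0$ on $\Si$, because $\Si$ is totally geodesic. Hence $\mathcal D\Psi=0$ almost everywhere, so $\Psi$ is smooth and parallel.
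\end{proof}

The last lemma treats infinite cyclic covers. The separation of variables in its second step has a Riemannian counterpart in \cite[Sec.~2]{Wylie}.

\begin{lemma}\label{cyclic}
Let $G\cong\Z$. Then there are a closed connected Riemannian manifold $(\Si,\gamma)$ and a function $f>0$ on $\Si$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $J^-(\bar V)$ is isometric to $\Si\times\R\times(-\infty,0]$ with metric $\gamma+f^2q$, where $q=2\,ds\,dr+E(s,r)\,ds^2$. On $\bar V=\{r=0\}$, we have $E=1$ and $\partial_rE\ge0$, and the field $f^{-1}\partial_s$ is neutral.
\item Every isometry of $\bar V$ which fixes its two ends has the form $(s,x)\mapsto(s+s_0,\iota(x))$, where $\iota$ is an isometry of $\Si$ preserving $f$. The function $E$ is periodic in $s$.
\item Let $\kappa=\frac12\partial_r^2E$ be the Gauss curvature of $q$. If $\kappa\le0$ everywhere, then $E\equiv1$.
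\item The tensor $P=\Ric_\gamma-2f^{-1}\Hess f+\big(f^{-1}\Delta f+f^{-2}|\nabla f|^2\big)\gamma$ on $\Si$ satisfies $P\ge\kappa(s,r)f^{-2}\gamma$ for all $(s,r)$, and $P\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.) The leaves.} Take a neutral field $\nu$. By Lemma \ref{prod}, $\bar V$ is homeomorphic to $\R\times\Si$. As $\bar V$ has two ends, $\Si$ is compact.

A graph over a leaf touches leaves at the maximum and the minimum of $s$, so its mean curvature vanishes somewhere. Consequently the stability operator of each leaf has lowest eigenvalue zero. By the implicit function theorem, a neighborhood of the leaf is then smoothly foliated by graphs of constant mean curvature; see the proof of \cite[Thm.~2.38]{Lee}. These graphs are minimal by the observation just made, and are leaves by the strong maximum principle. So $\nu$, $s$ and $N$ are smooth.

Any closed connected totally geodesic hypersurface is tangent to a leaf at the maximum of $s$, and hence is a leaf. Thus isometries fixing the ends preserve $\nu$. This applies in particular to $G$.

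\textbf{2.) The spacetime metric.} For $r\le0$ define $\Phi(x,s,r)=\exp_{(s,x)}(rN\ell)$, where $\ell=u+\nu$. The coordinate fields are Jacobi fields along the generators, and $\partial_r=N\ell$. Let $x^A$ be coordinates on $\Si$. By neutrality, $\partial_A=X_A+r(\partial_AN)\ell$ with $X_A$ parallel. Hence
\[
\ip{\partial_A}{\partial_B}=\gamma_{AB},\qquad\ip{\partial_A}{\partial_r}=0,\qquad\ip{\partial_s}{\partial_r}=N^2,
\]
the last because $\ip{\partial_s}{\partial_r}$ is constant along a family of null geodesics. It follows that $\ip{\partial_s}{\nabla_r\partial_A}=N\partial_AN$. The Wronskian of $\partial_s$ and $\partial_A$ is constant, so $\ip{\nabla_r\partial_s}{\partial_A}$ is constant too. At $r=0$ it equals $N^2\ip{\nabla_\nu\nu}{\partial_A}=-N\partial_AN$. Thus $\ip{\partial_s}{\partial_A}\equiv0$, and the pulled-back metric is
\begin{equation}\label{kundt}
\gamma+N(s,x)^2\big(2\,ds\,dr+E(s,r,x)\,ds^2\big),\qquad E|_{r=0}=1 .
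\end{equation}

This is nondegenerate, so $\Phi$ is a local diffeomorphism. For each $T>0$, following the generators thus gives an equivariant local diffeomorphism $\bar V\to\{\mathfrak t=-T\}$. It descends to a covering map between closed Cauchy surfaces of $M$, homotopic in $M$ to the inclusion of $V$. This covering induces an isomorphism on $\pi_1$, so it is a diffeomorphism. Hence $\Phi$ is a diffeomorphism onto $J^-(\bar V)$.

For a metric $\gamma+\hat q_{ab}(x,y)dy^ady^b$, put $k_A=\frac12\hat q^{-1}\partial_A\hat q$. The standard formulas for its Ricci tensor include
\[
\Ric^a{}_b=(\Ric_{\hat q})^a{}_b-\nabla^A(k_A)^a{}_b-(\tr k^A)(k_A)^a{}_b,\qquad
\Ric_{Aa}=\hat\nabla_b(k_A)^b{}_a-\partial_a\tr k_A .
\]
For \eqref{kundt} we have $k_A=(\partial_A\log N)\,\mathrm{Id}+\frac12(\partial_AE)\,\partial_r\otimes ds$. On the null vector $L=\partial_s-\frac12E\partial_r$ this gives
\[
0\le\Ric(L,L)=-\tfrac12\dv_\gamma(N^2\nabla E).
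\]
Since $\Si$ is closed, $E$ is independent of $x$ and $\Ric(L,L)=0$. Now \eqref{min} gives $0=\Ric(L,\partial_A)=-\partial_s\partial_A\log N$. As $N=1$ along the curve $c$ of Lemma \ref{prod}, we conclude that $N=f(x)$. At $r=0$ we then have $\partial_rE=2f\K(\nu,\nu)$. This is non-negative, since $\K(\nu,\nu)=B(e,e)$ for a unit vector $e\perp\nu$. This proves (a).

An isometry preserving $\nu$ has the form $(\vartheta(s),\iota(x))$, with $\iota$ an isometry and $(f\circ\iota)\,\vartheta'=f$. Taking maxima over $\Si$ gives $\vartheta'=1$. For a generator of $G$ the shift is nonzero, since $\Si$ is compact, and the generator commutes with $\Phi$. This proves (b).

\textbf{3.) The curvature of $q$.} Suppose $\kappa\le0$. Then $E$ is concave in $r$, and $E\le1$ by (a). If $E\not\equiv1$, concavity gives an open interval $I$ of values of $s$ on which $E\to-\infty$ uniformly as $r\to-\infty$. Choose a smooth function $\varrho(s)$, with the same period as $E$, such that $2\varrho'<-1$ outside the periodic translates of $I$. For large $r_0$, the curve $r=\varrho(s)-r_0$, $x=\text{const}$ satisfies $2\varrho'+E<0$ everywhere. It is an inextendible timelike curve which misses the Cauchy surface $\bar V$. This contradiction proves (c).

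For any Lorentzian surface metric $q$ with Gauss curvature $\kappa$, the warped product formulas \cite[Cor.~7.43]{ON} for $\gamma+f^2q$ give
\begin{equation}\label{warp}
\Ric(X+Z,X+Z)=P(X,X)-\kappa f^{-2}|X|^2
\end{equation}
whenever $X+Z$ is null, $X$ is tangent to $\Si$, and $Z$ is tangent to the surface. So the NEC gives the first inequality in (d). By (c), $\kappa$ is non-negative somewhere, which gives the second.
\end{proof}

\section{Proofs of the main results}\label{proofs}

We use two results from group theory. By a theorem of Morris \cite[Thm.~B]{Morris}, every nontrivial, finitely generated, amenable, left-orderable group maps onto $\Z$. By the Tits alternative \cite{Tits}, a finitely generated amenable subgroup of $GL(d,\R)$ is virtually solvable. If it is infinite, a subgroup of finite index therefore maps onto $\Z$. The idea of acting on a finite-dimensional space of solutions to find such a quotient is familiar from Kleiner's proof of Gromov's theorem \cite{Kleiner}.

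\begin{proof}[\bf Proof of Proposition \ref{betti}]
Apply Section \ref{pre} to $\tilde V$ and $\Gamma=\pi_1(V)$. By Lemmas \ref{amen} and \ref{fol}, $\Gamma$ is amenable and there is a neutral field $\nu$. Its translates are neutral fields as well. Let
\[
\mathcal C=\{x\in\tilde V:\ (\sg_*\nu)(x)=\pm\nu(x)\ \text{ for all }\sg\in\Gamma\}.
\]
This set is $\Gamma$-invariant. A leaf is determined by one tangent hyperplane, so $\mathcal C$ is the union of the leaves common to all translated foliations.

\textbf{I. $\mathcal C\ne\emptyset$.} By Lemma \ref{prod}, the leaves in $\mathcal C$ are totally ordered, and one lies between two others exactly when it separates them. So $\Gamma$ permutes these leaves monotonically, and a subgroup $\Gamma^+$ of index at most two preserves the order. Since $\Gamma^+$ acts cocompactly, all of $\tilde V$ would lie within bounded distance of any $\Gamma^+$-invariant leaf. Lemma \ref{prod} excludes this. So $\Gamma^+$ has nontrivial image in the group of order-preserving bijections of a totally ordered set. This image is left-orderable, finitely generated and amenable. By Morris's theorem it maps onto $\Z$.

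\textbf{II. $\mathcal C=\emptyset$.} Now Lemma \ref{hess} applies to $\nu$ and its translates. The group $\Gamma$ acts linearly on $\mathcal W$. By the Tits alternative it suffices to show that the image is infinite. Suppose instead that the kernel $\Gamma'$ has finite index.

Fix $x\in\tilde V$, with leaf $\Si$, and a translate $\nu'$ with $\nu'(x)\ne\pm\nu(x)$. Lemma \ref{hess} gives $w,w'\in\mathcal W$ which vanish at $x$ and have gradients $\nu$ and $\nu'$ there. The field $\xi=w\nabla w'-w'\nabla w$ satisfies
\[
\nabla_X\xi=\ip{X}{\nabla w}\nabla w'-\ip{X}{\nabla w'}\nabla w ,
\]
so it is a Killing field. It is $\Gamma'$-invariant and hence bounded. Its flow fixes $x$ and rotates the plane spanned by $\nu(x)$ and $\nu'(x)$. So at some time the flow is an isometry of bounded displacement which sends $\nu(x)$ to $-\nu(x)$. This isometry preserves $\Si$ and exchanges its two sides. It therefore moves each point $y$ by at least $\dist(y,\Si)$, which is unbounded by Lemma \ref{prod}. This is a contradiction.
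\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose that (i) and (ii) fail. We may pass to finite covers freely.

\textbf{I. The fundamental group.} By Proposition \ref{betti}, we may assume that $\pi_1(V)$ maps onto $\Z$. By Lemma \ref{cyclic}, $V$ is then the mapping torus of an isometry of $\Si$. The fibers are totally geodesic and $\K$ vanishes on them, which gives the last assertion of the theorem. The isometry group of $\Si$ is compact, so a power of the monodromy is isotopic to the identity. Hence a finite cover of $V$ is diffeomorphic to $\Si\times\mathbb S^1$.

We show by induction on $n$ that $\pi_1(V)$ is virtually abelian. For $n=2$, $\Si$ is a circle. For $n\ge3$, consider the static metrics
\[
g_0=\gamma-f^2dt^2,\qquad g_1=g_0+f^2dy^2,\qquad g_2=f^{2/(n-2)}g_0 .
\]
By \eqref{warp} and $P\ge0$, the metric $g_1$ obeys the NEC. For a $g_0$-null vector $X$, the formulas for warped products and conformal changes give
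\begin{align*}
\Ric_{g_2}(X,X)&=\Ric_{g_0}(X,X)-f^{-1}\Hess_{g_0}f(X,X)+\tfrac{n-1}{n-2}(X\log f)^2\\
&=\Ric_{g_1}(X,X)+\tfrac{n-1}{n-2}(X\log f)^2\ \ge\ 0 .
\end{align*}
The spacetime $(\R\times\Si,g_2)$ is static with closed slices. So it is null complete, and $\{t=0\}$ is a totally geodesic Cauchy surface of dimension $n-1$. By induction $\pi_1(\Si)$ is virtually abelian (possibly finite), and hence so is $\pi_1(V)$.

We may now assume $\pi_1(V)=\Z^k$ with $k\ge1$. If $k=1$, Lemma \ref{cyclic} applies to $\tilde V$ and gives (iii), with $F=\Si$. From now on let $k\ge2$.

\textbf{II. The metric of $V$.} Apply Lemma \ref{cyclic} to the cover defined by a primitive class in $H^1(V;\Z)$. Constant multiples of $ds$ and $\partial_s$ descend to a closed form $\alpha$ in this class and a Killing field $\xi$ on $V$, with $\alpha=\ip{\xi}{\cdot}/|\xi|^2$. Let $(\alpha',\xi')$ be a second such pair. By Lemma \ref{cyclic}(b), the flow of any Killing field preserves $\alpha$ and $\alpha'$. So
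\[
\alpha(\xi')=\frac{\ip{\xi}{\xi'}}{|\xi|^2}\qquad\text{and}\qquad\alpha'(\xi)=\frac{\ip{\xi}{\xi'}}{|\xi'|^2}
\]
are constant. If they are nonzero, then $|\xi|/|\xi'|$ is constant.

Take pairs $(\alpha_i,\xi_i)$ for a basis of $H^1(V;\Z)$. If $\alpha_i(\xi_j)=0$, consider also the pair $(\alpha,\xi)$ for the class $[\alpha_i]+[\alpha_j]$. The exact form $\alpha-\alpha_i-\alpha_j$ vanishes at some point, so $\alpha(\xi_i)=\alpha(\xi_j)=1$. In every case, then, $|\xi_i|/|\xi_j|$ is constant.

Let $f$ be the warping function belonging to $\alpha_1$. It is a constant multiple of each $|\xi_i|$, so it is invariant under each $\xi_i$. Thus $\xi_i$ is Killing for $f^{-2}g$, and its dual form in that metric is a constant multiple of the closed form $\alpha_i$. So $\alpha_1,\dots,\alpha_k$ are parallel for $f^{-2}g$, and they are linearly independent. By de Rham's theorem, $(\tilde V,f^{-2}g)$ is a product $F\times\R^k$ with $F$ simply connected. We choose Euclidean coordinates $y$ with $y_1=s$, the coordinate belonging to $\alpha_1$. The group $\Z^k$ acts on $\R^k$ faithfully by a lattice of translations, so $y$ is proper and $F$ is compact. The function $f$ is independent of $y$, and
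\[
g=\gamma_F+f^2|dy|^2 .
\]

\textbf{III. The past of $V$.} The fiber $\Si$ of $\alpha_1$ is covered by $\{y_1=0\}$. Apply \eqref{warp} to the auxiliary metric $\gamma_F+f^2(|dy|^2-dt^2)$, with the flat surface factor $dy_1^2-dt^2$. Its Ricci tensor has the value $0$ on $\partial_t+\partial_{y_1}$, and the value $P(\partial_{y_2},\partial_{y_2})$ on $\partial_t+\partial_{y_2}$. A rotation of $\R^k$ takes one vector to the other, so $P(\partial_{y_2},\partial_{y_2})=0$.

Returning to $M$, Lemma \ref{cyclic}(d) gives $\kappa\le0$, and (c) gives $E\equiv1$. Then $q=d(s+r)^2-dr^2$. Setting $y_1=s+r$ and $t=r$ yields (iv).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{three}]
If $\pi_1(V)$ is finite, $V$ is a spherical space by Perelman's elliptization theorem \cite{MT}. In case (iii) of Theorem \ref{main}, $F$ is a closed simply connected surface, and a finite cover of $V$ is $F\times\mathbb S^1$. In case (iv), $\dim F=3-k\le1$. No closed curve is simply connected, so $k=3$ and $F$ is a point. Then $J^-(\tilde V)$ is half of Minkowski space. The deck group preserves $\tilde V$ and its normal, so the product structure descends to $J^-(V)$.
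\end{proof}

\section{Discussion, Examples}\label{ex}

The examples show that the conclusions of Theorem \ref{main} cannot be tightened in the obvious ways. We do not treat the $U(1)$-symmetric variant \cite[Thm.~2]{LRSS}, which has a different convexity hypothesis.

\begin{example}[Warped Nariai spacetimes]
Let $(F,\gamma_F)$ be the unit sphere $\mathbb S^{n-1}$, $n\ge3$. For a constant $0<\kappa<n-2$, consider
\[
\gamma_F+f^2\big(-d\tau^2+\cosh^2(\sqrt\kappa\,\tau)\,d\phi^2\big)\qquad\text{on }F\times\R\times\mathbb S^1 .
\]
By \eqref{warp} the NEC holds whenever $f$ is sufficiently $C^2$-close to $1$. The spacetime is geodesically complete, since $F$ is compact and the two-dimensional factor is complete. The slices $\tau=\text{const}\ge0$ are Cauchy surfaces with $\K\ge0$. So in case (iii), $f$ need not be constant, $\K$ need not vanish, and the surface factor need not be flat.
\end{example}

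\begin{example}[Static spacetimes]
In the same way, $\gamma_F+f^2(|dy|^2-dt^2)$ on $\mathbb S^m\times\mathbb T^k\times\R$, $m\ge2$, is complete and obeys the NEC for $f$ close to $1$. So warping also occurs in case (iv). Moreover, $-dt^2+g$ is complete and satisfies our assumptions whenever $V$ is closed and $\Ric_g\ge0$. By a theorem of Wilking \cite{Wilking}, every finitely generated virtually abelian group is the fundamental group of such a $V$. Thus, as $n$ varies, Theorem \ref{main} identifies exactly which groups are compatible with past null completeness.
\end{example}

\begin{example}[The future is not rigid]
On $\R\times\mathbb T^n$ take $-dt^2+a(t)^2|dy|^2$, where $a=1$ for $t\le0$ and $\log a$ is concave but not constant. The NEC holds, the spacetime is past null complete, and $V=\{t=0\}$ is totally geodesic. The metric is flat to the past of $V$, as Theorem \ref{main} requires, but not to its future.
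\end{example}

\begin{example}[Convexity is needed]
Let $(V,h)$ be a closed hyperbolic manifold. The contracting metric $-dt^2+t^2h$, $t<0$, is flat and past null complete, although $\pi_1(V)$ is not even amenable. Its slices have $\K=g/t<0$. So assumption (2) cannot be omitted.
\end{example}

\end{document}
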